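\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{\bf\Large A short proof of a logarithmic bound for\\ heavy cycles in weighted digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the arcs of a loopless digraph on $n$ vertices carry nonnegative weights, and let $d(v)$ be the total weight leaving a vertex $v$. Li and Zhang showed that if $d(v)\geq 1$ for all $v$, then some directed cycle has weight at least $1/\log_2 n$. We derive their theorem, and its extension to digraphs with loops, from one inequality: if no directed cycle has weight greater than $1$, then $\sum_v 4^{-d(v)}\geq 1$. The proof is an induction with a single reduction. It gives the bound $2/\log_2 n$ conjectured by Bollob\'as and Scott for every $n\geq 2$.
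\end{abstract}

\section{Introduction}

Undefined terms follow Bondy and Murty \cite{BM}. Our digraphs are finite and have no multiple arcs. A loop counts as a directed cycle, and so does a pair of opposite arcs.

In a {\em weighted digraph} $D$, with vertex set $V(D)$ and arc set $A(D)$, every arc $uv$ has a {\em weight} $w(uv)\geq 0$. We put $w(uv)=0$ when $uv\notin A(D)$. The weight $w(C)$ of a directed cycle $C$ is the total weight of its arcs, and the {\em weighted outdegree} of a vertex $u$ is
$$
d(u)=\sum_{v\in V(D)}w(uv).
$$

Bondy asked whether a weighted loopless digraph with all weighted outdegrees at least $1$ must have a directed cycle of weight at least $1$. The answer is no: in examples due to Spencer and to Bollob\'as and Scott (see \cite{BS}), there are $n$ vertices and all directed cycles have weight $O(\log\log n/\log n)$. Bollob\'as and Scott proved that weight $(24n)^{-1/3}$ can always be reached, and they expected a logarithmic bound.

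\begin{conjecture}[Bollob\'as and Scott \cite{BS}]\label{conj}
Every weighted loopless digraph on $n\geq 2$ vertices with all weighted outdegrees at least $1$ has a directed cycle of weight at least $2/\log_2 n$.
\end{conjecture}

Li and Zhang obtained half of this value, as the case $r=0$ of the next theorem.

\begin{theorem}[Li and Zhang \cite{LZ}]\label{LZ}
Every weighted digraph with $n\geq 1$ vertices, $r$ loops and all weighted outdegrees at least $1$ has a directed cycle of weight at least $1/\log_2(n+r)$.
\end{theorem}

By derandomizing a random walk, Knierim, Larcher, Martinsson and Noever \cite{KLMN} later proved a lower bound of the optimal order $\log\log n/\log n$. This settles Conjecture~\ref{conj} for sufficiently large $n$, and is asymptotically stronger than the bounds below. The conjecture of Bollob\'as and Scott recently proved by Bai and Wu \cite{BW} is a different one, concerning Eulerian digraphs.

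Our aim is a simpler proof of Theorem~\ref{LZ}. The argument also improves the bound.

\begin{theorem}\label{main}
Every weighted digraph with $n\geq 1$ vertices, $r$ loops and all weighted outdegrees at least $1$ has a directed cycle of weight at least $2/\log_2(n+3r)$.
\end{theorem}

Theorem~\ref{LZ} follows because $n+3r\leq n^2+2nr+r^2=(n+r)^2$. The case $r=0$ is Conjecture~\ref{conj}, which to our knowledge had not been established for all $n$.

We obtain Theorem~\ref{main} from an inequality that makes no assumption on the outdegrees.

\begin{theorem}\label{sum}
If $D$ is a weighted loopless digraph on $n\geq 1$ vertices in which no directed cycle has weight greater than $1$, then
$$
\sum_{v\in V(D)}4^{-d(v)}\geq 1.
$$
\end{theorem}

Two opposite arcs of weight $1/2$ show that the base $4$ cannot be increased.

The induction in \cite{LZ} uses three reductions. It passes to a terminal strong component, or contracts a heaviest arc entering a vertex without a loop, or, once loops have accumulated at all vertices, deletes them and rescales the weights. We borrow the contraction, with a small change of weights, and the way cycles are lifted through it. What is new is the sum in Theorem~\ref{sum}, whose form is modelled on Kraft's inequality \cite{K}, together with a choice of arc whose contraction cannot increase this sum. The other two reductions then become unnecessary, and neither connectivity nor loops enter the induction.

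Both proofs are given in Section~2.

\section{Proofs of Theorems \ref{main} and \ref{sum}}

\begin{proof}[Proof of Theorem \ref{sum}]
The proof is by induction on $n$. If $D$ has no arcs, as happens when $n=1$, the sum equals $n$. Otherwise choose an arc $yz$ for which
$$
w(yz)+d(z)\quad\mbox{is maximum.}
$$
In particular, $w(uz)\leq w(yz)$ for every vertex $u$.

Form $D'$ from $D-y$ as follows: for each arc $uy$ of $D$ with $u\neq z$, give the arc $uz$ the weight $w(uy)+w(uz)$, creating this arc if it is absent. Then $D'$ is loopless, and each of its vertices keeps its weighted outdegree, except that $z$ now has weighted outdegree $d'(z)=d(z)-w(zy)$.

All altered arcs have head $z$, so a directed cycle of $D'$ uses at most one of them. If it uses none, it is a directed cycle of $D$ with the same weight. If it uses the altered arc $uz$, substituting the path $uyz$ gives a directed cycle of $D$ which is at least as heavy, since $w(uz)\leq w(yz)$. Hence the induction hypothesis applies to $D'$, and it suffices to show that
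$$
4^{-d(y)}+4^{-d(z)}\geq 4^{-d'(z)}.
$$
This is clear if $zy\notin A(D)$, as then $d'(z)=d(z)$. If $zy\in A(D)$, the choice of $yz$ and the directed cycle $yzy$ give
$$
w(zy)+d(y)\leq w(yz)+d(z)\qquad\mbox{and}\qquad w(zy)+w(yz)\leq 1.
$$
Adding these and rearranging, we get $d(y)+d(z)\leq 1+2d'(z)$. By the inequality of arithmetic and geometric means,
\[
4^{-d(y)}+4^{-d(z)}\geq 2^{1-d(y)-d(z)}\geq 4^{-d'(z)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An arc of positive weight leaves every vertex, so there is a directed cycle of positive weight. Let $c>0$ be the largest weight of a directed cycle. Divide all weights by $c$ and delete the loops, each of which now has weight at most $1$. The $r$ vertices that had a loop are left with weighted outdegree at least $1/c-1$, and the others with at least $1/c$. By Theorem~\ref{sum},
$$
1\leq r\,4^{1-1/c}+(n-r)\,4^{-1/c}=(n+3r)\,4^{-1/c}.
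$$
Taking logarithms gives $c\geq 2/\log_2(n+3r)$.
\end{proof}

\end{document}
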